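\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\thT}{\mathbb{T}}
\newcommand{\Sp}{\mathfrak{Sp}}
\newcommand{\BTop}{\mathfrak{BTop}}
\newcommand{\GTop}{\mathfrak{GTop}}
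\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Desc}{\mathrm{Desc}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Part}{\mathrm{Part}}
\newcommand{\List}{\mathop{\mathsf{List}}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\sh}{\mathbf{a}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\pres}[1]{\langle #1\rangle}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Descent for Grothendieck toposes and arithmetic universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Grothendieck toposes are shown to descend along open surjections, proper surjections
  and, more generally, triquotient maps, over any elementary topos with natural numbers object.
  This lifts the descent theorems of Joyal--Tierney, Vermeulen and Plewe
  from sheaves and locales to generalized spaces.

  The proof rests on a normal form.
  A bounded geometric morphism is a triquotient iff it acquires a section after two changes of base,
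  the first connected and locally connected,
  and the second the spectrum of a non-trivial Boolean algebra.

  The argument needs neither power objects nor exponentials.
  It also proves that arithmetic universes (list arithmetic pretoposes; AUs)
  descend along the maps presented by triquotient sites.
  In both settings it follows that, for a theory whose models descend,
  having a classifier is a local property.

  Maths Subject Classification 18B25; 18F10, 18F20, 18D30, 03G30

  Keywords: descent, 2-stack, triquotient map, classifying topos, arithmetic universe
\end{abstract}

\section{Introduction}

If a topos is a generalized space, then a bounded geometric morphism is a \emph{bundle},
a family of spaces varying continuously with a point of the base.
One asks two things of such families.
They should restrict along any map into the base,
and they should glue along any reasonable cover of it.

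Vickers~\cite{Vic17} deals with restriction.
He organizes the bounded geometric morphisms into a 2-category $\GTop$,
fibred over the elementary toposes with natural numbers object (nno),
and shows that the classifying toposes for an extension of AU-contexts are preserved by change of base.
He ends by asking for a theory of spaces founded on arithmetic universes alone,
with no base topos behind it.

Our subject is gluing, for toposes and for AUs together.
In the pointwise language of~\cite{Vic22} the question is one of eliminating choices.
Suppose we construct a space from a point $x$ of $\cX$ with the help of something auxiliary,
such as an enumeration of a carrier or a prime ideal of a ring.
The choices form a space $\cY$ over $\cX$, and what we have really made is a bundle over $\cY$.
If the result is coherently independent of the choice, have we made a bundle over $\cX$?

For discrete or localic fibres the answer is classical.
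Joyal and Tierney~\cite{JT84} proved that sheaves and locales descend along open surjections.
Proper surjections were treated by Vermeulen~\cite{Ver94} and by Moerdijk and Vermeulen~\cite{MoV00}.
For maps of locales, Plewe~\cite{Ple97} united the two cases
using a point-free form of the \emph{triquotient} maps of Michael~\cite{Mic77}.
Recent work on classifying bundles, such as~\cite{HT23,MW26}, continues to use descent for localic fibres.

With toposes as fibres there is a new difficulty.
A locale has a canonical frame, which can be descended as an algebraic structure.
A topos is presented by a site, but a descent datum on the topos need not respect any site that we choose.
Example~\ref{ex:chain} shows a map along which sheaves descend and toposes do not.
We shall prove the following (Theorem~\ref{thm:main}).

\begin{quote}
  \emph{Let $f\colon\cY\to\cX$ be a bounded geometric morphism between elementary toposes with nno.
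  If $f$ is an open surjection, a proper surjection, or any triquotient map,
  then the 2-category of bounded $\cX$-toposes is equivalent to that of bounded $\cY$-toposes with descent data.
  The corresponding statement holds for arithmetic universes.}
\end{quote}

For open surjections of toposes this can also be deduced from~\cite{JT84}
and Moerdijk's theorem~\cite{Moe88} that the classifying topos of an open localic groupoid
is stable under change of base.
That is the closest earlier result known to me, and it depends on openness.
I have not found the proper case, the triquotient case or the arithmetic case in the literature.

The main step is a normal form (Theorems~\ref{thm:normal} and~\ref{thm:toposTq}).
Every triquotient map is refined by a composite of two very special maps,
which we call a connected cover and a Stone cover.
The first has a well-behaved left adjoint to its inverse image,
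and the second a well-behaved right adjoint.
For each of them descent of bundles can be proved directly.
The classical descent theorems are not used.

The normal form has a point-set ancestor in Michael's theorem~\cite{Mic77} that,
under completeness and paracompactness hypotheses,
a triquotient map restricts to a perfect surjection on some subspace.
From there we take the idea of successively refining finite families that are ``large enough''.
We shall make the refinements generically, and this removes the hypotheses.
Other ingredients with a history are the use of generic constructions to get connected, locally connected
covers~\cite{JM90}, and the reading of a pro-object of finite families as a Stone space of points~\cite{Lur18}.

Section~\ref{sec:sites} develops the theory of sites far enough to work in an AU,
where we have no sheafification and no direct images.
Section~\ref{sec:descent} collects the formal properties of descent,
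Section~\ref{sec:covers} treats the two special covers,
and Section~\ref{sec:tq} puts everything together.

\subsection{Two kinds of space}

The word \emph{space} will have either of the following meanings.
A statement that does not specify one holds for both.
\begin{itemize}
\item[(T)]
  A space is a bounded topos over a fixed elementary topos $\cS$ with nno.
  A map is a geometric morphism over $\cS$.
\item[(A)]
  A space is a small AU, that is, a pretopos with parametrized list objects~\cite{Mai10}.
  A map $f\colon\cY\to\cX$ is a non-strict AU-functor $f^\ast\colon\cX\to\cY$.
\end{itemize}
Any bounded geometric morphism between toposes with nno falls under (T), with its codomain as $\cS$.

We write $\Sp$ for the 2-category of spaces, maps and invertible 2-cells.
Its limits and colimits are meant up to equivalence, and questions of size are settled by passing to a larger universe.
Composition is in applicational order.
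When $\cE$ is a space over $\cX$, we use the same name for a structure in $\cX$ and for its inverse image in $\cE$.

We need two standard facts.
First, $\Sp$ has pullbacks.
For (T) see~\cite[B3.3.6]{Joh02}.
For (A) they are pushouts of AUs, got from generators and relations~\cite{PV07},
with non-strictness handled as in~\cite{MV12}.

Second, let $\cE_\bullet$ be a simplicial space, with faces $p_0,p_1\colon\cE_1\to\cE_0$.
Let $\Desc(\cE_\bullet)$ be the category of objects $A$ of $\cE_0$ equipped with an isomorphism
$p_1^\ast A\cong p_0^\ast A$ satisfying the unit and cocycle conditions.
Then $\Desc(\cE_\bullet)$ is a space, and it is the colimit of $\cE_\bullet$ in $\Sp$.
For (T) see~\cite[B3.4]{Joh02} and~\cite{Moe88}.
For (A), the forgetful functor to $\cE_0$ creates the AU structure.

Inside a space we use the logic of AUs~\cite{Mai10,MV12,Vic19}.
This is coherent logic together with lists, and it includes universal quantification over the entries of a list.
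Slices of AUs are AUs.
Lists give transitive closures, and hence coequalizers that are stable under pullback.
\emph{Induction} will always mean that a subobject of $\Nat\times V$ is everything
if it contains $\{0\}\times V$ and is closed under successor.
Induction \emph{along} a list $l$ is induction on $i$, with $l$ as a parameter,
for a property of the final segment $l^{(i)}$ of length $\min(i,|l|)$.

\section{Sites and their classifiers}\label{sec:sites}

For (T) the results of this section are familiar, and the work is in proving them for (A).
They extend the concrete descriptions of open and closed subspaces given by Maietti and Vickers~\cite{MV12}.

\subsection{Presheaves}

\begin{lemma}\label{lem:lists}
  A pretopos functor $G$ between AUs is an AU-functor if it preserves $\Nat$.
\end{lemma}
\begin{proof}
  Recursion gives $c\colon\List(GA)\to G(\List A)$, commuting with length, head and tail.
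  If $x\in G(\List A)$, then by induction each $x^{(i)}$ is in the image of $c$, and hence so is $x$.
  If $c(l)=c(l')$, then $l$ and $l'$ have the same length,
  and by induction their $i$-fold tails have the same image under $c$.
  Comparing heads, we see that $l$ and $l'$ have the same entries.
  Thus $c$ is invertible.
  Coequalizers are constructed from lists and pretopos structure, so they too are preserved.
\end{proof}

Let $C$ be an internal category in $\cX$.
The internal presheaves form a space $\Psh_\cX(C)$, whose AU structure is computed in $\cX/C_0$.
It lies over $\cX$ by the constant presheaf functor $\Delta$.

A \emph{point} of $C$ in a space $\cF$ over $\cX$ is a flat diagram,
that is, a covariant internal diagram $M$ on $C$ in $\cF$ whose category of elements is cofiltered.
For a presheaf $P$ we write
\[
  P\otimes M=\colim_{c,\ x\in M(c)}P(c)\text{.}
\]

\begin{proposition}\label{prop:diac}
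  Maps $\cF\to\Psh_\cX(C)$ over $\cX$ are equivalent to points $M$ of $C$ in $\cF$,
  the inverse image functor being $-\otimes M$.
\end{proposition}
\begin{proof}
  For (T) this is Diaconescu's Theorem~\cite[B3.2.7]{Joh02}.

  For (A), $P\otimes M$ is a quotient of the object of pairs $(p,x)\in P(c)\times M(c)$.
  Two pairs $(p,x)$ and $(p',x')$ are identified iff there are $z,u,u'$ with
  $uz=x$, $u'z=x'$ and $p\cdot u=p'\cdot u'$.
  The usual proofs that this is an equivalence relation,
  and that $-\otimes M$ preserves finite limits, finite sums and epimorphisms, lie within coherent logic.
  Also $\Delta I\otimes M\cong I$, so $\Nat$ is preserved and Lemma~\ref{lem:lists} applies.

  Conversely, the representables form a point $\yo$ of $C$ in $\Psh_\cX(C)$,
  and $P\cong P\otimes\yo$ naturally in $P$.
  An AU-functor $h^\ast$ preserves points and tensor products,
  so $h^\ast P\cong P\otimes h^\ast\yo$.
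  Finally, $\yo\otimes M\cong M$.
\end{proof}

\subsection{Inverting a monomorphism}

\begin{definition}
  An \emph{inductive topology} on an AU $\cP$ is a class $W$ of monos, called \emph{dense},
  with the following properties.
  \begin{enumerate}
  \item
    $W$ contains the isomorphisms and is closed under composition, pullback and finite sums.
  \item
    $U\subseteq V$ is dense if it contains a dense subobject of $V$,
    or if its pullback along some epimorphism is dense.
  \item
    Suppose $U\subseteq\Nat\times V$, regarded as a family $U_n\subseteq V$.
    If $U_0\subseteq V$ is dense, and so is $\sum_n(U_n\cap U_{n+1})\subseteq\sum_n U_n$,
    then $U\subseteq\Nat\times V$ is dense.
  \end{enumerate}
  A morphism is \emph{bidense} if its image is dense, and so is the diagonal into its kernel pair.
  We write $\sh\colon\cP\to\cP_W$ for the category of fractions that inverts the bidense morphisms.
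\end{definition}

The monos inverted by any AU-functor form an inductive topology.

\begin{lemma}\label{lem:fractions}
  $\cP_W$ is an AU, $\sh$ is an AU-functor,
  and every morphism of $\cP_W$ has the form $\sh(u)\sh(w)^{-1}$.
  An AU-functor that inverts $W$ factors through $\sh$ by an AU-functor.
\end{lemma}
\begin{proof}
  Say that a finite family of morphisms into $V$ covers it if the union of their images is dense.
  By (1) and (2) this is a Grothendieck pretopology on $\cP$, containing the coherent one.
  The canonical functor $G$ from $\cP$ to its sheaves is therefore a pretopos functor,
  and it inverts a mono iff the mono is dense.
  Hence the morphisms inverted by $G$ are the bidense ones.
  As $G$ preserves finite limits, they admit a calculus of right fractions~\cite[I.3]{GZ67},
  and $G=G'\sh$ where both factors preserve finite limits and $G'$ is conservative.

  Being conservative, $G'$ reflects covers and inclusions of subobjects.
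  It follows that images, finite unions and disjoint finite sums in $\cP$
  keep their universal properties, stably, in $\cP_W$.
  Thus $\cP_W$ is a coherent category with finite sums, $\sh$ preserves this structure,
  and each subobject of $\sh V$ has the form $\sh U$ with $U\subseteq V$.
  Condition (3) now says that induction over $\sh\Nat$ is valid in $\cP_W$.

  For exactness, let $\sh Q$ be an equivalence relation on $\sh V$,
  and let $Q^\ast$ be the equivalence relation generated by $Q$ in $\cP$.
  Induction along $Q$-zigzags, carried out in $\cP_W$, gives $\sh Q^\ast=\sh Q$.
  Hence $\sh V\to\sh(V/Q^\ast)$ is a cover with kernel pair $\sh Q$.

  For lists, suppose we have $y\colon\sh B\to\sh Z$ and $g\colon\sh A\times\sh Z\to\sh Z$.
  Lift their graphs to relations $\tilde y$ and $\tilde g$ in $\cP$.
  A \emph{run} over $([l_k,\ldots,l_1],b)$ is a list $[z_k,\ldots,z_0]$ such that
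  $\tilde y(b,z_0)$ and $\tilde g(l_i,z_{i-1},z_i)$ for $1\leq i\leq k$.
  The runs form an object $H$ of $\cP$ over $\List A\times B$.
  In $\cP_W$ both relations are total, so by induction there is a run over each $(l^{(i)},b)$.
  They are also single-valued there, so by induction two runs over $(l,b)$ have the same final segments.
  Hence $\sh H\cong\sh(\List A)\times\sh B$,
  and the head of the run gives a morphism to $\sh Z$ that satisfies the recursion equations.
  It is unique by induction along $l$.

  For the last statement, such an AU-functor inverts the bidense morphisms and so factors through $\sh$.
  The factor is an AU-functor because all the structure of $\cP_W$ has been computed in $\cP$.
\end{proof}

\begin{definition}
  A \emph{site} $(C,J)$ in $\cX$ is an internal category $C$ together with a mono
  $m\colon R\rightarrowtail J$ of presheaves on it.
  An element $j\in J(c)$ names the \emph{covering sieve}
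  \[
    R_j=\{u\colon c'\to c\mid j\cdot u\in R\}\text{.}
  \]
  A \emph{point} of the site is a point $M$ of $C$ such that,
  for all $j\in J(c)$ and $x\in M(c)$, there are $u\in R_j$ and $x'$ with $ux'=x$.
\end{definition}

Thus the covering sieves are stable under pullback, but we ask for no transitivity.
A Grothendieck topology $J$ gives a site by taking $R$ to be the maximal sieves.
The condition on a point says exactly that $m\otimes M$ is invertible.

A morphism $U\to J$ into the total object of $J$ gives a mono of presheaves
\[
  m_U\colon\sum_{u\in U}R_{j(u)}\rightarrowtail\sum_{u\in U}\yo(c(u))\text{.}
\]
These are the pullbacks of $m$ to free presheaves.
Every presheaf is a coequalizer of free ones,
so every pullback of $m$ is a coequalizer, in the arrow category, of monos $m_U$.
A \emph{sheaf} is a presheaf orthogonal to all the $m_U$.

\begin{proposition}\label{prop:classifier}
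  The points of a site $(C,J)$ are classified by a space $\cX\pres{C,J}$ over $\cX$,
  and for each $\cE$ over $\cX$ we have $\cE\pres{C,J}\simeq\cE\times_\cX\cX\pres{C,J}$.

  The inverse image functor $\sh\colon\Psh_\cX(C)\to\cX\pres{C,J}$
  exhibits its codomain as a category of fractions,
  and every morphism into $\sh P$ is isomorphic to the image of a morphism into $P$.
\end{proposition}
\begin{proof}
  For (T), take the topos of sheaves,
  which is the largest subtopos on which $m$ is inverted~\cite[A4.3.11, A4.5.14]{Joh02}.
  For (A), apply Lemma~\ref{lem:fractions} to the least inductive topology containing $m$.
  In both cases the classifying property follows from Proposition~\ref{prop:diac}.
  The two sides of the pullback formula then classify the same thing.
\end{proof}

Sites are the models of a context, and adjoining a point is a context extension.
For (T), therefore, the pullback formula is an instance of the geometricity theorem of~\cite{Vic17}.
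For (A), note that we do not claim that $\cX\pres{C,J}$ is the category of sheaves.

\subsection{Linear functors}

\begin{definition}
  Let $\cE$ and $\cF$ be spaces over $\cX$.
  A \emph{linear} functor $\Phi\colon\cE\to\cF$ is an $\cX$-indexed functor,
  with components $\Phi^I\colon\cE/I\to\cF/I$ for $I$ in $\cX$,
  that preserves finite colimits and commutes with sums along morphisms of $\cX$.
  For (T) we also require it to have an indexed right adjoint.
\end{definition}

Inverse image functors over $\cX$ are linear, and linear functors compose.
The next result plays the part that the coverage theorem plays for frames.

\begin{lemma}\label{lem:coverage}
  Let $(C,J)$ be a site in $\cX$, and let $\Phi\colon\Psh_\cE(C)\to\cF$ be a linear functor
  that inverts $m_U$ for every $U\to J$ in $\cE$.
  Then $\Phi$ factors through $\sh\colon\Psh_\cE(C)\to\cE\pres{C,J}$.
\end{lemma}
\begin{proof}
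  For (T), the hypothesis says that the right adjoint of $\Phi$ takes its values in sheaves.
  Hence $\Phi$ inverts whatever $\sh$ does.

  For (A), let $W$ be the class of monos all of whose pullbacks are inverted by $\Phi$.
  It contains $m$, because $\Phi$ preserves coequalizers.
  We show that it is an inductive topology.
  Condition (1) is clear.
  If $U'\subseteq U\subseteq V$, then $U'\subseteq U$ is a pullback of $U'\subseteq V$,
  and the first part of (2) follows.
  For the second part, a mono is the coequalizer of its pullbacks to an epimorphism and its kernel pair.

  For (3), we may replace $U_n$ by $U_0\cap\cdots\cap U_n$, and so assume that the family is decreasing.
  The hypotheses are stable under pullback along any $V'\to V$.
  Moreover, the pullback of $U$ along $(n,v)\colon V'\to\Nat\times V$
  is a summand of its pullback along $\Nat\times v$,
  since $\Nat$ has decidable equality.
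  So it suffices to show that $\Phi$ inverts $U\subseteq\Nat\times V$ itself.

  Applying $\Phi^\Nat$, we get $e\colon G\to\Nat\times\Phi V$ in $\cF/\Nat$.
  By linearity and the hypotheses, $e_0$ is invertible,
  and we have a family of isomorphisms $G_{n+1}\cong G_n$ over $\Phi V$.
  Their inverses define $\sigma\colon G\to G$, raising the degree $n$ by one.
  Then $(n,z)\mapsto\sigma^n e_0^{-1}(z)$ is a section of $e$.
  The section is surjective: for $x\in G_n$, induction on $i$ shows that
  either $i>n$ or $x$ is in the image of $\sigma^i$.
  Hence $e$ is invertible.

  It remains to see that $\Phi$ inverts the bidense morphisms for $W$, which include those inverted by $\sh$.
  By image factorization we need only consider a bidense epimorphism.
  This is the coequalizer of its kernel pair.
  Since $\Phi$ inverts the diagonal, it makes the two projections equal, and so it inverts the coequalizer.
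\end{proof}

\begin{proposition}\label{prop:functorial}
  Let $(C,J)$ be a site in $\cX$.
  Then $\cE\mapsto\cE\pres{C,J}$ extends to a category-valued pseudofunctor
  on linear functors and indexed natural transformations.
  On inverse image functors it is given by change of base.
\end{proposition}
\begin{proof}
  Being indexed, a linear $\Phi\colon\cE\to\cF$ acts on presheaves,
  giving a linear functor $\Phi_C\colon\Psh_\cE(C)\to\Psh_\cF(C)$.
  The mono $m_U$ is got from $U$ by pullbacks and sums along morphisms of $\cX$,
  so $\Phi_C(m_U)\cong m_{\Phi^J U}$.
  By Lemma~\ref{lem:coverage}, $\sh\Phi_C$ factors through $\cE\pres{C,J}$.
  Precomposition with $\sh$ is full and faithful on functor categories,
  and this supplies the action on 2-cells and the coherence isomorphisms.
  If $\Phi$ is an inverse image functor, then the induced functor is one that extends $\Phi$
  and preserves the generic point, and that characterizes change of base.
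\end{proof}

For toposes this reflects Pitts's description~\cite{Pit85} of pullback as a tensor product of cocomplete categories.

\section{Remarks on descent}\label{sec:descent}

A \emph{bundle} over $\cX$ is an object of $\Sp/\cX$.
For a map $f\colon\cY\to\cX$, let $\cY_\bullet$ be its nerve,
so that $\cY_k$ is the $(k+1)$-fold pullback of $\cY$ over $\cX$.

A descent datum on a bundle over $\cY$ comprises an equivalence between its two pullbacks to $\cY_1$
and a cocycle isomorphism over $\cY_2$, normalized and coherent over $\cY_3$.
It is convenient to package this as a \emph{cartesian} simplicial map $\cE_\bullet\to\cY_\bullet$,
one whose naturality squares are all pullbacks.
These are the objects of $\lim_k\Sp/\cY_k$.
To take care of coherence we regard $\Sp$ as an $\infty$-category in the sense of~\cite{Lur09}.

\begin{definition}
  A map $f$ is a \emph{descent map} if, for $f$ and for each of its pullbacks, the comparison functors
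  \[
    \cX\to\Desc(\cY_\bullet)
    \qquad\text{and}\qquad
    \Sp/\cX\to\lim\nolimits_k\Sp/\cY_k
  \]
  are both equivalences.
\end{definition}

\begin{remark}\label{rem:twocells}
  Nothing has been lost by discarding the non-invertible 2-cells.
  For a bundle $\cE$ the first condition gives $\cE\simeq\Desc(\cE\times_\cX\cY_\bullet)$ as categories,
  so arbitrary natural transformations between inverse image functors descend as well.
\end{remark}

The following is the usual argument that covers of universal descent form a Grothendieck topology.

\begin{lemma}\label{lem:closure}
  Consider $\cZ\xrightarrow{g}\cY\xrightarrow{f}\cX$.
  If $fg$ is a descent map, then so is $f$.
  If $f$ and $g$ are descent maps, then so is $fg$.
\end{lemma}
\begin{proof}
  Let $F$ be either $\cX\mapsto\cX$ or $\cX\mapsto\Sp/\cX$,
  extended to presheaves on $\Sp$ so as to take colimits to limits.
  Call a mono of presheaves \emph{good} if $F$ inverts all its pullbacks to representables.
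  Colimits of presheaves are stable, so $F$ then inverts all its pullbacks whatever,
  and good monos compose.
  If $P''\subseteq P'\subseteq P$ and $P''\subseteq P$ is good,
  then so is its pullback $P''\subseteq P'$, and hence so is $P'\subseteq P$.

  The colimit of $\cY_\bullet$ in presheaves is the sieve $S_f\subseteq\cX$
  of maps that factor through $f$~\cite[6.2.3.4]{Lur09}.
  Thus $f$ is a descent map iff $S_f\subseteq\cX$ is good for both choices of $F$.
  The first claim follows from $S_{fg}\subseteq S_f$.
  For the second, a map $\cE\to S_f$ lifts to $\cY$,
  and the pullback of $S_{fg}$ to $\cE$ contains that of $S_g$.
  Hence $S_{fg}\subseteq S_f$ is good, and we compose it with $S_f\subseteq\cX$.
\end{proof}

\begin{lemma}\label{lem:criterion}
  Suppose a class of maps is stable under pullback, and each member $f\colon\cY\to\cX$ has these properties.
  \begin{enumerate}
  \item
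    $\cX\to\Desc(\cY_\bullet)$ is an equivalence.
  \item
    For each cartesian $\cE_\bullet\to\cY_\bullet$, the canonical map
    \[
      \Desc(\cE_\bullet\times_\cX\cY)\to\Desc(\cE_\bullet)\times_\cX\cY
    \]
    is an equivalence.
  \end{enumerate}
  Then every member is a descent map.
\end{lemma}
\begin{proof}
  The comparison functor $\cE\mapsto\cE\times_\cX\cY_\bullet$ has $\Desc$ as left adjoint.
  The counit is an equivalence by (1) for the pullback of $f$ to $\cE$.
  So the comparison functor is full and faithful,
  and in particular change of base along $f$ reflects equivalences.

  The unit is a map between cartesian objects,
  so it suffices to show that $\cE_0\to\Desc(\cE_\bullet)\times_\cX\cY$ is an equivalence.
  We may test this after change of base along $f$.
  By (2) it then becomes the corresponding unit for the projection $\cY\times_\cX\cY\to\cY$.
  That projection has a section, and so generates the maximal sieve.
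  Its comparison functor is therefore an equivalence, and its unit is invertible.
\end{proof}

\begin{example}\label{ex:chain}
  Descent for sheaves does not imply descent for toposes.
  Let $\cX$ be the topos of set-valued presheaves on the chain $0<1<2<3$.
  Each subset $F$ gives a subtopos $\cX_F$.
  Let $\cY$ be the sum of the four for which $F$ has three elements.
  Sheaves descend along $\cY\to\cX$,
  because each part of the structure of a presheaf, and each of its laws, involves at most three elements.

  Now put a copy of $\mathbb{Z}/2$ of arrows from $i$ to $j$ whenever $i\leq j$.
  Compose by addition, except that we add an extra $1$ for composites $0\to1\to3$.
  On each proper subset $F$ we get a category $C_F$, isomorphic to $F\times\mathbb{Z}/2$.
  The presheaf toposes on the $C_F$ are bundles over the $\cX_F$, compatible with restriction,
  and so they form a descent datum.
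  Their categories of points are the $C_F^{op}$.
  If the datum came from a bundle over $\cX$, then the points of that bundle would make our composition associative.
  But the two ways of composing the zero arrows $0\to1\to2\to3$ give $0$ and $1$.
\end{example}

\section{Two kinds of cover}\label{sec:covers}

\subsection{Connected covers}

\begin{definition}
  A site $(C,J)$ is \emph{directed} if $C$ has a terminal object,
  every covering sieve is inhabited,
  and any two members of a covering sieve factor through a third.
  We then call $\cX\pres{C,J}\to\cX$ a \emph{connected cover}.
\end{definition}

The conditions are preserved by inverse images, so connected covers are stable under pullback.
For toposes, the next lemma says that they are connected and locally connected.

\begin{lemma}\label{lem:leftadj}
  If $f\colon\cY\to\cX$ is a connected cover, then $f^\ast$ is full and faithful,
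  and has a linear indexed left adjoint $f_!$.
  This satisfies the Beck--Chevalley condition for every change of base.
\end{lemma}
\begin{proof}
  The functor $\colim\colon\Psh_\cX(C)\to\cX$ is left adjoint to $\Delta$,
  and is linear because coequalizers are stable.
  By directedness, the domain and codomain of $m_U$ both have colimit $U$.
  Hence Lemma~\ref{lem:coverage} gives $\colim\cong f_!\sh$.
  Since $f^\ast=\sh\Delta$, the unit, counit and triangle identities pass to the category of fractions,
  and $f_!\dashv f^\ast$.
  The counit is invertible because $C$ has a terminal object.

  Linearity of $f_!$ comes down to the Frobenius law
  $f_!(Z\times_{f^\ast I}f^\ast I')\cong f_!Z\times_I I'$.
  By Proposition~\ref{prop:classifier} we can write $Z\to f^\ast I$ as the image of some $P\to\Delta I$,
  and then it follows from the same law for $\colim$.
  Beck--Chevalley holds because inverse image functors commute with $\sh$ and preserve internal colimits.
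\end{proof}

\begin{proposition}\label{prop:connected}
  Connected covers are descent maps.
\end{proposition}
\begin{proof}
  Let $f\colon\cY=\cX\pres{C,J}\to\cX$ be a connected cover, and let $\cE_\bullet\to\cY_\bullet$ be cartesian.
  We first identify $\cD=\Desc(\cE_\bullet)$ as a reflective subcategory of $\cE_0$.

  Each face map of $\cE_\bullet$ is a pullback of $f$.
  So the inverse images of the vertex maps $\cE_k\to\cE_0$ are full and faithful,
  and the degeneracies provide retractions for them.
  Write $\delta\colon\cE_0\to\cE_1$ for the degeneracy.
  If $p_1^\ast A$ lies in the essential image of $p_0^\ast$,
  then there is a unique isomorphism $p_1^\ast A\cong p_0^\ast A$ that restricts along $\delta$ to the identity.
  The cocycle condition, and compatibility with morphisms, can be checked after restriction along degeneracies,
  where they are trivial.
  Thus $\cD$ is the full subcategory of those $A$.

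  Let $T=p_{0!}p_1^\ast$.
  Restricting the unit $p_1^\ast\to p_0^\ast T$ along $\delta$, we get $t\colon\Id\to T$.
  Let $p_{01}\colon\cE_2\to\cE_1$ be the face that omits the last vertex,
  and $v\colon\cE_2\to\cE_0$ the last vertex.
  Then $p_{01}$ is a pullback of $p_0$ along each of $p_0$ and $p_1$, and Beck--Chevalley gives
  \[
    p_0^\ast TA\cong p_{01!}v^\ast A\cong p_1^\ast TA\text{.}
  \]
  So $TA$ lies in $\cD$.
  For $B$ in $\cD$ we have bijections
  \[
    \Hom(TA,B)\cong\Hom(p_1^\ast A,p_0^\ast B)\cong\Hom(p_1^\ast A,p_1^\ast B)\cong\Hom(A,B)\text{,}
  \]
  and restriction along $\delta$ shows that their composite is composition with $t_A$.
  Hence the inclusion $i\colon\cD\to\cE_0$ has a left adjoint $r$, with $ir=T$ and unit $t$.
  Since $T$ is linear and $t$ is indexed, $r\dashv i$ is an indexed adjunction between linear functors.

  Now we check the conditions of Lemma~\ref{lem:criterion}.
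  When $\cE_\bullet=\cY_\bullet$, Beck--Chevalley gives $T\cong f^\ast f_!$.
  So $\cD$ is the essential image of $f^\ast$, and this is (1).

  For (2), apply the pseudofunctor of Proposition~\ref{prop:functorial}, writing primes for its values.
  It preserves adjunctions.
  From $r\dashv i$ we find that $i'\colon\cD'\to\cE'_0$ is full and faithful,
  and that its essential image comprises the objects at which $t'$ is invertible.
  From $p_{0!}\dashv p_0^\ast$ we find that $(p_{0!})'$ is left adjoint to $(p_0^\ast)'$.
  Hence $t'$ is the transformation got by applying the construction of $t$
  to $\cE'_\bullet=\cE_\bullet\times_\cX\cY$, which is again cartesian over $\cY_\bullet$.
  The objects at which $t'$ is invertible are therefore those of $\Desc(\cE'_\bullet)$.
  As $\cD'=\cD\times_\cX\cY$, this is (2).
\end{proof}

The use of a linear retraction follows the descent of modules in~\cite{JT84}.

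\subsection{Stone covers}

Let $B$ be a Boolean algebra in $\cX$.
We make its underlying poset into a site by covering $0$ with the empty sieve,
and $b\vee b'$ with the sieve generated by $b$ and $b'$ whenever $b\wedge b'=0$.
The points are the prime filters, and we write $\cX\pres{B}$ for the classifier.
A presheaf $P$ is a sheaf iff $P(0)\cong1$ and $P(b\vee b')\cong P(b)\times P(b')$ for disjoint $b,b'$.

\begin{definition}
  A \emph{Stone cover} is a map $\cX\pres{B}\to\cX$ for which $B$ satisfies $0=1\vdash\bot$.
\end{definition}

Stone covers are stable under pullback.
Their special feature is that sheafification is available even in an AU.

\begin{lemma}\label{lem:stone}
  $\cX\pres{B}$ is equivalent to the category of sheaves on $B$ in $\cX$,
  with $\sh$ left adjoint to their inclusion in presheaves.
\end{lemma}
\begin{proof}
  Let $\Part(b)$ be the category of lists $(b_i)$ of pairwise disjoint elements with join $b$.
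  A morphism $(c_k)\to(b_i)$ is a function $\phi$ on indices such that $c_k\leq b_{\phi k}$.
  This category is cofiltered.
  It contains $(b)$, and meets give common refinements.
  Two parallel morphisms are equalized by the sublist on which they agree,
  the omitted entries being $0$.
  Define
  \[
    P^+(b)=\colim_{(b_i)\in\Part(b)^{op}}\ \prod_i P(b_i)\text{,}
  \]
  with restriction to $c\leq b$ given by meeting each entry with $c$.
  The colimit is filtered, so $P\mapsto P^+$ preserves finite limits.

  The empty list is initial in $\Part(0)$.
  For disjoint $b$ and $b'$, concatenation $\Part(b)\times\Part(b')\to\Part(b\vee b')$ is an initial functor:
  every partition is refined by a concatenation,
  and the equalizing sublists of a concatenation are again concatenations.
  It follows that $P^+$ is a sheaf.
  If $P$ is already a sheaf, then induction along $(b_i)$ gives existence and uniqueness of amalgamations,
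  so $P\cong P^+$.
  Each element of $P^+$ comes from $P$ on the entries of some partition,
  so a morphism from $P^+$ to a sheaf is determined by its restriction to $P$.
  Thus $P\mapsto P^+$ is the reflection into sheaves, and for (T) we have finished.

  For (A), a reflective subcategory of an AU with left exact reflector is again an AU,
  and the reflector is an AU-functor.
  (The universal property of lists passes through the adjunction.)
  Sheaves are orthogonal to $m$, so the reflector inverts $m$, and hence everything inverted by $\sh$.
  Conversely, $\sh P=\colim_{b\in M}P(b)$ for the generic prime filter $M$.
  By induction, $M$ contains an entry of each partition of each of its elements,
  and so $\sh$ inverts $P\to P^+$.
  The two categories of fractions therefore invert the same morphisms.
\end{proof}

\begin{proposition}\label{prop:stone}
  Stone covers are descent maps.
\end{proposition}
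\begin{proof}
  Let $f\colon\cY=\cX\pres{B}\to\cX$ be a Stone cover.
  By Lemma~\ref{lem:stone}, $\cE\times_\cX\cY$ is the category of sheaves on $B$ in $\cE$.
  The structure and conditions for such a sheaf are expressed by finite limits.
  Hence every inverse image functor preserves sheaves, and change of base needs no further reflection.
  Moreover, a sheaf in $\Desc(\cE_\bullet)$ is the same as a sheaf in $\cE_0$ with a descent datum.
  This is condition (2) of Lemma~\ref{lem:criterion}.

  The functor $f^\ast A=(\Delta A)^+$ has a right adjoint, evaluation at $1$,
  which evidently satisfies Beck--Chevalley for every change of base.
  By the theorem of B\'enabou and Roubaud~\cite{BR70}, in its dual form,
  $\Desc(\cY_\bullet)$ is the category of coalgebras for $f^\ast f_\ast$.
  Since $f^\ast$ preserves equalizers, Beck's theorem gives (1) provided that $f^\ast$ is conservative.

  It suffices to consider a mono $A'\subseteq A$ inverted by $f^\ast$.
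  Let $x\in A$.
  Its image in $(\Delta A)^+(1)$ comes from $(\Delta A')^+(1)$,
  so there is a partition of $1$ on each entry of which $x$ equals an element of $A'$.
  As $0=1$ is false in $B$, the partition is not the empty list.
  Hence $x\in A'$.
\end{proof}

\section{Triquotient maps as covers}\label{sec:tq}

\subsection{A normal form}

Let $H$ be an internal category.
We make the lists $a=(a_i)$ of objects of $H$ into a category.
A morphism $b\to a$ is a function $\phi$ on indices together with
\emph{components} $b_k\to a_{\phi k}$ in $H$.
Concatenation of lists is a coproduct.

\begin{definition}\label{def:tq}
  Let $(H,J)$ be a site in which $H$ has a terminal object $1$,
  and the maximal sieves are named by a global element of $R$.
  It is a \emph{triquotient site} if it is equipped with a subobject of $\List H_0$,
  the \emph{large} lists, satisfying the following conditions.
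  \begin{enumerate}
  \item
    The list $(1)$ is large, and the empty list is not.
  \item
    If $b$ is large and there is a morphism $b\to a$, then $a$ is large.
  \item
    Suppose $a$ is large, and $j_i\in J(a_i)$ for each $i$.
    Then there is a morphism $b\to a$, with $b$ large,
    such that every component $b_k\to a_i$ lies in $R_{j_i}$.
  \end{enumerate}
  A \emph{triquotient map} is one equivalent to $\cX\pres{H,J}\to\cX$ for some triquotient site.
\end{definition}

The definition is arithmetic, so triquotient sites are the models of a context.
We shall see shortly that for toposes it gives the expected class of maps.

\begin{example}\label{ex:sites}
  If every covering sieve is inhabited, we can take the non-empty lists as large.
  These are the sites that present open surjections of toposes.
  If instead $H$ is a distributive lattice with $0\neq1$, and the covers are given by finite joins,
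  we can take as large the lists with join $1$.
\end{example}

\begin{theorem}\label{thm:normal}
  For every triquotient map $f$ there is a square, commuting up to isomorphism,
  \[
    \xymatrix{
      {\cK} \ar[r] \ar[d]_{s} & {\cY} \ar[d]^{f} \\
      {\cL} \ar[r]_{l} & {\cX}
    }
  \]
  in which $l$ is a connected cover and $s$ is a Stone cover.
\end{theorem}
\begin{proof}
  Let $\cY=\cX\pres{H,J}$, and let $C$ be the full subcategory of large lists.
  It has the terminal object $(1)$.
  Define presheaves $R'\subseteq J'$ on $C$ by
  \[
    J'(a)=\prod_i J(a_i)\text{,}\qquad R'(a)=\prod_i R(a_i)\text{.}
  \]
  The sieve named by $(j_i)$ comprises the morphisms $b\to a$ described in condition (3), so it is inhabited.
  Given two of them, $b\to a$ and $b'\to a$, the concatenation of $b$ and $b'$ is large by (2).
  It gives a third member of the sieve, through which they both factor.
  Thus $(C,J')$ is directed, and $l\colon\cL=\cX\pres{C,J'}\to\cX$ is a connected cover.
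  Let $M$ be its generic point.

  Next, let $B_0(a)$ be the Boolean algebra of decidable sets of indices of $a$.
  Under inverse image of subsets, $B_0$ is a presheaf on $C$.
  It satisfies $0=1\vdash\bot$, because large lists are non-empty.
  Hence so does the Boolean algebra $B=B_0\otimes M$ in $\cL$,
  and $s\colon\cK=\cL\pres{B}\to\cL$ is a Stone cover.
  Let $\mathfrak{p}$ be its generic prime filter.

  It remains to construct a point of $(H,J)$ in $\cK$.
  For $x\in M(a)$, the elements $\{i\}\otimes x$ form a partition of $1$ in $B$.
  So exactly one of them lies in $\mathfrak{p}$, and we call its index $\kappa x$.
  If $\phi\colon b\to a$ and $y\in M(b)$, then
  \[
    \{\phi(\kappa y)\}\otimes\phi y=\phi^{-1}\{\phi(\kappa y)\}\otimes y\geq\{\kappa y\}\otimes y\text{,}
  \]
  and so $\kappa(\phi y)=\phi(\kappa y)$.
  Hence $(a,x)\mapsto a_{\kappa x}$ is a functor to $H$ from the cofiltered category of elements of $M$.
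  Define
  \[
    N(c)=\colim_{a,\ x\in M(a)}H(a_{\kappa x},c)\text{.}
  \]
  As a filtered colimit of representable diagrams, $N$ is flat.

  Suppose $j\in J(c)$, and an element of $N(c)$ is represented by $u\colon a_{\kappa x}\to c$.
  Consider the element of $J'(a)$ that is $j\cdot u$ at the index $\kappa x$
  and names the maximal sieve at the other indices.
  Since $M$ is a point of $(C,J')$, there are $\phi\colon b\to a$ in the corresponding sieve
  and $y\in M(b)$ with $\phi y=x$.
  Let $w\colon b_{\kappa y}\to a_{\kappa x}$ be the component of $\phi$ at $\kappa y$.
  Then $uw\in R_j$, and our element of $N(c)$ is the image under $uw$
  of the element of $N(b_{\kappa y})$ represented by the identity.
  So $N$ is a point of $(H,J)$, and it is classified by the required map $\cK\to\cY$.
\end{proof}

Now let $f\colon\cY\to\cX$ be a bounded geometric morphism,
and write $\mathcal{O}=f_\ast\Omega_\cY$ for its frame of opens in $\cX$.
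A \emph{triquotient assignment} is a morphism $\eta\colon\mathcal{O}\to\Omega_\cX$
that internally preserves $0$, $1$ and directed joins.
For maps of locales this is Plewe's notion~\cite{Ple97}, in the internal form found in~\cite{Tow06}.

If $f$ is a surjection, then the frame homomorphism $\Omega_\cX\to\mathcal{O}$ is monic,
so any adjoint of it is a retraction and preserves $0$ and $1$.
Recall that $f$ is open iff this homomorphism has an internal left adjoint,
and proper iff its right adjoint preserves directed joins~\cite[C3.1, C3.2]{Joh02}.
Thus open surjections and proper surjections both have triquotient assignments.
No separation condition is included in ``proper''.

\begin{theorem}\label{thm:toposTq}
  For a bounded geometric morphism $f\colon\cY\to\cX$ between toposes with nno, the following are equivalent.
  \begin{enumerate}
  \item
    $f$ has a triquotient assignment.
  \item
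    $f$ is a triquotient map in the sense of Definition~\ref{def:tq}.
  \item
    Some composite $ls$, with $l$ a connected cover and $s$ a Stone cover, factors through $f$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  (1) $\Rightarrow$ (2):
  By the relative Giraud Theorem~\cite[B3.3.4]{Joh02} we have $\cY\simeq\cX\pres{H,J}$,
  with $J$ a Grothendieck topology.
  By including $1$ among the generators we may assume that $H$ has a terminal object.
  For $c$ in $H$, let $\|c\|\in\mathcal{O}$ be the support of $\sh\yo(c)$.
  An arrow $c'\to c$ gives $\|c'\|\leq\|c\|$,
  and $\|c\|$ is the join of the $\|c'\|$ taken over any covering sieve on $c$.

  For a list $a$ put $\|a\|=\bigvee_i\|a_i\|$, and call $a$ large if $\eta\|a\|$ is true.
  The first two conditions of Definition~\ref{def:tq} are immediate.
  For the third, consider all the morphisms $b\to a$, large or not, whose components lie in the given sieves.
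  The elements $\|b\|$ form a family that contains $0$, is closed under binary joins, and has join $\|a\|$.
  Since $\eta$ preserves directed joins, some such $b$ is large.

  (2) $\Rightarrow$ (3) is Theorem~\ref{thm:normal}.

  (3) $\Rightarrow$ (1):
  By Lemma~\ref{lem:leftadj}, $l$ is an open surjection, so it has an assignment $\eta_l$.
  The frame for $s$ is that of the ideals of $B$, and it has the assignment $\eta_s(I)=(1\in I)$.
  Take the composite
  \[
    f_\ast\Omega_\cY\longrightarrow l_\ast s_\ast\Omega_\cK
    \xrightarrow{\ l_\ast\eta_s\ }l_\ast\Omega_\cL\xrightarrow{\ \eta_l\ }\Omega_\cX\text{,}
  \]
  in which the first arrow is the frame homomorphism for $\cK\to\cY$.
  The second arrow preserves directed joins,
  because a directed family indexed by $I$ in $\cX$ transposes to one indexed by $l^\ast I$ in $\cL$,
  with the corresponding join.
\end{proof}

In particular, the triquotient maps are exactly the covers that we get from open surjections
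and proper surjections by composition and refinement, and one of each suffices.

\subsection{Bundles as a stack}

\begin{theorem}\label{thm:main}
  Every triquotient map is a descent map. Explicitly, we have the following.
  \begin{enumerate}
  \item
    Let $f\colon\cY\to\cX$ be a bounded geometric morphism between elementary toposes with nno.
    Suppose it is an open surjection or a proper surjection, or more generally that it has a triquotient assignment.
    Then pullback is an equivalence from the 2-category $\BTop/\cX$
    to that of bounded $\cY$-toposes with descent data.
  \item
    Let $\cX$ be an AU and $\cY$ the classifying AU of a triquotient site in $\cX$.
    Then $\cX$ is equivalent to the category of objects of $\cY$ with descent data,
    and the 2-category of AUs under $\cX$ is equivalent to that of AUs under $\cY$ with descent data.
  \end{enumerate}
\end{theorem}
\begin{proof}
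  In the square of Theorem~\ref{thm:normal}, $l$ and $s$ are descent maps
  by Propositions~\ref{prop:connected} and~\ref{prop:stone}.
  By Lemma~\ref{lem:closure} so is $ls$, and then so is $f$.
  The explicit statements follow using Theorem~\ref{thm:toposTq} and Remark~\ref{rem:twocells}.
\end{proof}

As a first consequence we get a converse to the preservation of classifiers by change of base.
Following~\cite[B4.2]{Joh02} and~\cite{Vic17}, take a \emph{theory} over $\cX$
to be any indexed category $\thT$ over the 2-category of spaces over $\cX$, now with all its 2-cells.
A \emph{classifier} is a representing object.

\begin{corollary}
  Let $f\colon\cY\to\cX$ be a triquotient map.
  A theory $\thT$ over $\cX$ has a classifier iff
  \begin{enumerate}
  \item
    its models descend, in that $\thT(\cE)\simeq\lim_k\thT(\cE\times_\cX\cY_k)$ for every $\cE$ over $\cX$, and
  \item
    its restriction to spaces over $\cY$ has a classifier.
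  \end{enumerate}
\end{corollary}
\begin{proof}
  $\Rightarrow$:
  Condition (1) holds because $\cE\simeq\Desc(\cE\times_\cX\cY_\bullet)$, and (2) holds by pullback.

  $\Leftarrow$:
  By (2), $\thT$ has a classifier $\cE_k$ over each $\cY_k$.
  By Yoneda's Lemma these form a cartesian simplicial space, and their generic models form a descent datum.
  Theorem~\ref{thm:main} gives $\cE_\bullet\simeq\cD\times_\cX\cY_\bullet$,
  and by (1) the generic models descend to a model in $\cD$.
  The resulting functor $\Hom_\cX(\cE,\cD)\to\thT(\cE)$ is an equivalence whenever $\cE\to\cX$ factors through $f$.
  Both sides satisfy (1), so it is an equivalence for every $\cE$.
\end{proof}

In setting (A), call a bundle $\cE$ over $\cX$ \emph{finitely presentable} if $\Hom_\cX(-,\cE)$
takes filtered colimits of AUs under $\cX$ to filtered colimits of categories.
The fibres of context extensions have this property, since a model involves only finitely many objects,
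morphisms and equations.

\begin{corollary}\label{cor:fp}
  An arithmetic bundle is finitely presentable if its pullback along some triquotient map is.
\end{corollary}
\begin{proof}
  The category $\Hom_\cX(\cF,\cE)$ is the descent category of the
  $\Hom_{\cY_k}(\cF\times_\cX\cY_k,\cE\times_\cX\cY_k)$ for $k\leq2$.
  Each of these preserves filtered colimits in the AU $\cF$,
  because pushouts commute with colimits and finite presentability is stable under change of base.
  Finally, the formation of descent categories is a finite limit and so commutes with filtered colimits.
\end{proof}

\begin{example}
  Let $A$ be an object of $\cX$.
  Order the finite partial functions from $\Nat$ to $A$ by reverse extension,
  and for each $x\in A$ cover a function by those of its extensions that take the value $x$.
  The covering sieves are inhabited, so by Example~\ref{ex:sites} we have a triquotient site.
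  Its points are the partial surjections from $\Nat$ to $A$, as used in~\cite{JT84}.
  Hence, to define a bundle of generalized spaces over a context,
  we may assume that the carriers of the base point are enumerated,
  provided that we give coherent equivalences between the results for different enumerations.
  This is valid over every base topos, and also in arithmetic logic with no base topos at all.

  Similarly, let $G$ be a profinite group.
  The canonical point of the topos $BG$ of continuous $G$-sets is a proper surjection, and its nerve is that of $G$.
  So the Grothendieck toposes over $BG$ are equivalent to
  the Grothendieck toposes equipped with an action, up to coherent isomorphism, of the localic group $G$.
\end{example}

\section{Conclusion}

The fibration $\GTop$ expresses the fact that a bundle has a fibre over each generalized point of its base.
We have shown that it is also a stack for the triquotient maps,
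so that a bundle can be assembled from its fibres over any such cover.
The same holds for arithmetic universes, which supports the view in~\cite{Vic17}
that they can carry a theory of generalized spaces by themselves.

The reason behind both results is the normal form.
It replaces the choice of a point in a fibre by two simpler choices.
The first is a generic system of large finite families, which is harmless because any two refinements can be concatenated.
The second is a branch through that system, which is harmless because sheaves on a Stone space are defined by finite limits.

Some questions are left open.
We have given a sufficient condition for descent of bundles, not a characterization.
In the arithmetic setting our triquotient maps are defined through their presentations,
and an intrinsic description like Theorem~\ref{thm:toposTq}(1) would be desirable.
Finally, our descent data are invertible.
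A lax version would have to be restricted to bundles that can be transported along specializations,
such as fibrations and opfibrations of toposes.

\end{document}
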